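\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Two-phase coexistence at a nonequilibrium wall: existence and sharp thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
A Kardar-Parisi-Zhang interface next to an attractive wall is a standard example of generic bistability, but the evidence has been numerical, mean-field or heuristic. We prove that its coexistence window exists in one dimension, and locate the upper boundary in the limit of weak noise or strong attraction. We also solve the stability problem for the moving phase. On a ring of length $L$, at any noise strength, a flat interface avoids the wall for ever if it starts above $q^{-1}\ln L$ and returns if it starts below, to leading order, with $q$ given in closed form. At weak noise an interface that returns inside the window stays pinned for a time exponential in $L$. On the infinite line it is then recaptured from every finite height $h_0$, after a time $e^{qh_0+o(h_0)}$.}

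\maketitle

\section{Introduction}

Two equilibrium phases coexist only if a control parameter is tuned. Irreversible dynamics is free of this restriction. Toom's automaton has two stable phases throughout an open set of parameters \cite{Toom,BG}, a property known as {\it generic bistability}.

Mu\~noz, de los Santos and Telo da Gama \cite{MST} proposed that interfaces provide physical realizations. Their main example is a Kardar-Parisi-Zhang (KPZ) interface next to an attractive wall. They argued that there is a window $a^+<a<a^*$ of driving forces in which both pinned and moving interfaces persist, even in an infinite system. Their second example, whose hysteresis is destroyed by thermal noise, is not considered here.

The window was first seen in a lattice model \cite{HLMP}, and then in mean-field and numerical studies of the Langevin equation \cite{GM,STM}. Zimmermann et al.\ \cite{ZTPS} simulated an equivalent bistable equation, whose noiseless fronts reverse at a Maxwell point. Barato's review \cite{Barato} regards the pinned phase as the thermodynamically stable one, because of its exponentially long measured lifetime. It also states that an interface started far enough from the wall keeps moving. The exact solutions reviewed there require detailed balance, under which there is no window. Rigorous results for related equations \cite{KKMS} concern a fixed ring, with persistence caused by a linear instability of the detached state. Inside the window that state is linearly stable. We know of no earlier proof that the window exists, and no earlier determination of how far is far enough.

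In this paper we settle both questions for the continuum equation of \cite{MST} on a one-dimensional substrate, and we determine $a^*$ at weak noise. The answer confirms broad coexistence on rings, but shows that the claim about infinite systems depends on the order of limits.

Section \ref{s:model} reviews the model and the known results that we use. Section \ref{s:res} states the new results. The next three sections prove them, treating in turn the moving phase, the pinned phase and the upper boundary of the window. The last section compares the outcome with Toom's model.

\section{Brief review of the bound-interface model}
\label{s:model}

The height above the wall obeys
\begin{equation}
\partial_t h=D\,\partial_x^2h+\lambda(\partial_xh)^2+a-V'(h)+\eta ,
\label{kpz}
\end{equation}
where $V(h)=be^{-h}+e^{-2h}/2$ and $\eta$ is space-time white noise of variance $\sigma^2$. We take arbitrary $\lambda<0$ and $b<0$. We say that the interface {\it touches} the wall where $h\le h_w=\ln(2/|b|)$, the inflection point of $V$.

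As usual, (\ref{kpz}) is defined by the Cole-Hopf transformation. Put $s=D/|\lambda|$ and $n=(e^{-h}/|b|)^{1/s}$. Measure time in units of $s/b^2$ and length in units of $\sqrt{2Ds}/|b|$. Then
\begin{equation}
\partial_tn=\tfrac12\partial_x^2n+f(n)+\varepsilon n\xi ,
\label{mn}
\end{equation}
where $\xi$ is unit white noise and
\begin{gather*}
f(n)=ng(n),\qquad g(n)=-\alpha+n^s-n^{2s},\\
\alpha=\frac a{b^2},\qquad \varepsilon^4=\frac{\sigma^4}{2Ds^3b^2}.
\end{gather*}
We use the It\^o convention, which fixes the origin of $a$. Small $\varepsilon$ means weak noise or strong attraction. Touching means $n\ge n_w=2^{-1/s}$.

The substrate is the line or a ring of even integer length $L$. We write $\|X\|_p=\langle|X|^p\rangle^{1/p}$ and $I_j=[j-\frac12,j+\frac12]$. The {\it linear equation with potential $U$} is (\ref{mn}) with $f(n)$ replaced by $Un$. Positive constants $c,C$ may change from line to line. The following facts are known.

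{\bf a)} {\it Comparison} \cite{Shiga,DP,MZ,Cerrai,Mueller}. For bounded nonnegative data, (\ref{mn}) and the variants used below have unique solutions on the line, on a ring, or on an interval with Dirichlet conditions. For $t>0$ these are continuous, and they are positive in the interior unless the data vanish. Their local suprema have all moments. Solutions driven by the same noise are ordered if their drifts, initial values and boundary values are ordered. This also holds for adapted drifts and up to stopping times.

{\bf b)} {\it Finite-time estimates} \cite{Walsh,Shiga,Cerrai}. Over a bounded time, solutions on growing rings or intervals converge to those on the line, and solutions converge to noiseless ones as $\varepsilon\to0$. The convergence is locally uniform and holds in all moments. If $u$ solves a linear equation with bounded potential and starts from the indicator of $I_0$, then
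\begin{equation}
\Big\|\sup_{[0,T]\times I_j}u\Big\|_p\le Ce^{-cj^2},
\label{gauss}
\end{equation}
uniformly in $L$ and in bounded $\varepsilon$. If $z$ is the stochastic convolution of an adapted field $m$ supported in a rectangle $Q$, then $\|\sup_Q|z|\|_8\le C_Q\|\sup_Q|m|\|_8$. Finally, changing $\alpha$ in a rectangle is a Cameron-Martin shift of $\xi$, and so preserves positivity of probabilities.

{\bf c)} {\it The free interface}. Let $G_t(x,y)$ be the Green function of the linear equation with $U=0$ on the line, and $P_t$ the heat kernel. $G$ is positive and continuous, composes over successive time intervals with independent factors, and is symmetric in law. The process $x\mapsto G_t(x,y)/P_t(x-y)$ is stationary, its law does not depend on $y$, and its local suprema have all moments \cite{AJRS}. Das and Tsai \cite{DT} proved that for every real $p>0$
\begin{equation}
\lim_{t\to\infty}\frac{\ln\langle G_t(0,0)^p\rangle}{t}=\gamma(p)\equiv\frac{\varepsilon^4(p^3-p)}{24}.
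\label{dt}
\end{equation}

{\bf d)} {\it Noiseless fronts}. For $0<\alpha<1/4$, $f$ has zeros $0<n_-<n_+<1$, with $n_-<n_w<n_+$. Since
\[
\int_0^nf=n^2\Big[-\frac\alpha2+\frac{n^s}{2+s}-\frac{n^{2s}}{2+2s}\Big],
\]
the integral up to $n_+$ has the sign of $\alpha_M-\alpha$, where $\alpha_M=(1+s)/(2+s)^2<1/4$.

Fife and McLeod \cite{FM} proved the following for data in $[0,n_+]$. If $\alpha<\alpha_M$, data exceeding a given level above $n_-$ on a long enough interval converge locally uniformly to $n_+$. If $\alpha>\alpha_M$, data lying under a given level below $n_-$ on a long enough interval converge locally uniformly to $0$. The second statement extends to data bounded by any given $K$. One waits until the solution is below the upper zero belonging to a slightly smaller $\alpha$, and compares with that equation.

We also use a local form of the maximum principle. Suppose that two bounded functions solve the noiseless equation, up to errors $\zeta$, in a rectangle of given duration, and are ordered on its base up to $\zeta$. Then at distance $w$ from its sides they are ordered up to $C(\zeta+e^{-w})$, whatever its width.

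\section{The coexistence window}
\label{s:res}

Three combinations of the physical parameters control the phase diagram:
\begin{gather}
a^+=-\frac{|\lambda|^3\sigma^4}{48D^4},\qquad
a_M=b^2\,\frac{|\lambda|(|\lambda|+D)}{(2|\lambda|+D)^2},\\
q=\frac{4D}{\sigma^2}\sqrt{\frac{3(a-a^+)}{|\lambda|}} .
\label{q}
\end{gather}
Here $a-a^+$ is the known velocity of a free interface \cite{ACQ}, and $a_M=b^2\alpha_M$. Fix any $\nu,\nu'\in(0,1)$.

\medskip
{\bf I.} {\it Let $a>a^+$, with any noise strength. Start from a flat interface at height $h_0$ on a ring. The following hold with probability tending to one as $L\to\infty$.}

{\bf i)} {\it If $qh_0\ge(1+\nu')\ln L$, then $h(t,x)>h_w+ct$ for all $t$ and $x$.}

{\bf ii)} {\it If $qh_0\le(1-\nu')\ln L$, the interface touches the wall before time $C\ln L$.}

\medskip
{\bf II.} {\it There is $\varepsilon_0(s,\nu)>0$ such that the following hold whenever $\varepsilon\le\varepsilon_0$ and $a^+<a\le(1-\nu)a_M$.}

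{\bf i)} {\it In case I.ii, with probability tending to one, the interface touches the wall at every time between $C\ln L$ and $e^{cL}$.}

{\bf ii)} {\it On the line every bounded initial profile is pinned, in the sense that the family $\{h(t,x)\}_{t\ge0}$ is tight for each $x$.}

{\bf iii)} {\it On the line, let $t_w$ be the first time at which a given point touches the wall, starting flat at height $h_0$. Then $(\ln t_w)/h_0\to q$ in probability as $h_0\to\infty$.}

\medskip
{\bf III.} {\it There is $\varepsilon_0(s,\nu)>0$ such that, for $\varepsilon\le\varepsilon_0$ and $a\ge(1+\nu)a_M$, every bounded initial profile on the line depins: $\langle e^{-h/s}\rangle\le Ce^{-ct}$, and hence $\langle h\rangle\ge ct-C$.}

\medskip
Statements I.i and II.i establish coexistence on an open set of parameters. Let $a^*$ be the supremum of the forces at which some bounded profile on the line is pinned. Then II.ii and III give
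\begin{equation}
a^*/a_M\to1\qquad(\varepsilon\to0).
\end{equation}

In the proofs we write the flat initial condition as $n=e^{-H}$, and put
\[
p_*=\sqrt{1+24\alpha/\varepsilon^4}.
\]
Then $qh_0=p_*H+{\rm const}$, and $\gamma(p)-p\alpha$ has the sign of $p-p_*$. This is the same type of condition that fixes the Cram\'er-Lundberg exponent in ruin problems.

\section{Stability of the moving phase}
\label{s:mov}

\subsection{From points to intervals}

We first extend (\ref{dt}) to intervals. {\it Let the supremum and infimum run over $x,y$ within a fixed distance of $x_0,y_0$. For $p>0$ and $t\ge3$,}
\begin{equation}
\begin{split}
\|\sup G_t\|_p&\le C\|G_{t+2}(x_0,y_0)\|_p,\\
\|\inf G_t\|_p&\ge c\,\|G_{t-1}(x_0,y_0)\|_p .
\end{split}
\label{harnack}
\end{equation}

To see this, factor $G_{t-2+2r}$ into two outer pieces of duration $r$ and a middle piece $\Gamma$ of duration $t-2$. Condition on $\Gamma$ and put
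\[
F_r=\iint P_r(x_0-u)\,\Gamma(u,v)\,P_r(v-y_0)\,du\,dv .
\]
Use Minkowski's inequality with exponent $\max(p,1)$, and its reverse with exponent $\min(p,1)$. By c), the conditional $p$-norm of $G_{t-2+2r}(x_0,y_0)$ lies between $cF_r$ and $CF_r$.

For $x$ within the given distance of $x_0$ and all $u$,
\[
cP_{1/2}(x_0-u)\le P_1(x-u)\le CP_2(x_0-u).
\]
Take $r=1$ and move the supremum or infimum inside the integrals. The same two inequalities bound the conditional norm of $\sup G_t$ above by $CF_2$, and that of $\inf G_t$ below by $cF_{1/2}$. Averaging over $\Gamma$ gives (\ref{harnack}).

\subsection{Escape}

Fix $0<p<p_*$. Choose $\alpha'<\alpha$ with $\gamma(p)<p\alpha'$, and $\delta\le n_w/2$ such that $g\le-\alpha'$ on $[0,\delta]$. Let $u$ solve the linear equation with potential $-\alpha'$ and the same initial data as $n$. As long as $u\le\delta$ everywhere, $n\le u$.

Let $Y_j$ be the supremum over $I_j$, at time $T$, of the solution of this linear equation started from the indicator of $I_0$. On the line, c) and (\ref{harnack}) give
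\[
\langle Y_j^p\rangle\le Ce^{-pj^2/(2T+4)}\,e^{[\gamma(p)-p\alpha'+o(1)]T}.
\]
We can therefore fix $T$ such that $\sum_j\langle Y_j^p\rangle^{1/\max(p,1)}\le1/4$. By b) and dominated convergence, this sum is at most $1/2$ on all large rings.

Put $X_{j,k}=\sup_{I_j}u(kT)$ and $N_k=\sum_j\langle X_{j,k}^p\rangle$. By superposition,
\begin{equation}
X_{j,k+1}\le\sum_iY^{(k)}_{ji}X_{i,k},
\label{rec}
\end{equation}
where $Y^{(k)}_{ji}$ is distributed as $Y_{j-i}$ and is independent of the past. Hence $N_{k+1}\le N_k/2$. For $p\le1$ this follows from subadditivity of $x^p$, and for $p>1$ from the inequalities of Minkowski and Young.

One more step of the same kind, using (\ref{gauss}), bounds the corresponding sum for the suprema over $[kT,(k+1)T]\times I_j$ by $C2^{-k}N_0$. Apply Markov's inequality at level $\delta2^{-k/2p}$ and sum over $k$. This gives
\begin{equation}
\Pr\{n(t,x)<n_we^{-ct}\ \hbox{for all }t,x\}\ge1-CN_0 .
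\label{escape}
\end{equation}
On the ring $N_0=Le^{-pH}$. Taking $p$ close to $p_*$ proves I.i.

The same bound gives half of II.iii. On the line, let $n'$ start from $e^{-H}$ cut off continuously to zero between $|x|=\ell$ and $|x|=\ell+1$. Then (\ref{escape}) applies to $n'$ with $N_0\le C\ell e^{-pH}$, and on that event $n'\le n_w/2$.

The difference $n-n'\ge0$ solves a linear equation with potential at most $\sup f'<\infty$. Initially it is at most $e^{x-\ell}+e^{-x-\ell}$. Iterating the analogue of (\ref{rec}), with (\ref{gauss}), gives
\[
\Big\langle\sup_{t'\le t}(n-n')(t',0)\Big\rangle\le Ce^{Ct-\ell}.
\]
Thus, for a small enough $c$,
\begin{equation}
\Pr\{t_w\le c\ell\}\le C\ell e^{-pH}+Ce^{-\ell/2}.
\label{lower}
\end{equation}
Taking $\ell=e^{p'H}$ with $p'<p<p_*$ yields the lower bound on $t_w$.

\subsection{Return to the wall}

Fix $n_1\in(n_w,1)$ and $W\ge1$. Let $\phi$ equal $n_1$ on $[-W,W]$, vanish outside $[-W-1,W+1]$, and be linear in between. Let $J_t$ be the infimum over $[-W-1,W+1]$ of the solution from $\phi$ of the linear equation with potential $-\alpha$.

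Fix $p>p'>p_*$. By (\ref{dt}) and (\ref{harnack}), $\langle J_t^{p'}\rangle\to\infty$. Hence there are $t_0>0$ and $r>1$ with
\[
\Pr\{J_{t_0}>r\}>r^{-p}.
\]
Indeed, otherwise integrating the tail would give $\langle J_t^{p'}\rangle\le p/(p-p')$ for all $t$.

Let $u$ now be the corresponding solution on $[-R',R']$ with zero boundary values. By b), for large $R'$ and $B>1$ the event
\[
E=\{u(t_0)\ge r\phi,\quad u\le B\ \hbox{up to time }t_0\}
\]
still has probability above $r^{-p}$. Its copies in successive time intervals are independent.

Note that $f(n)\ge-\alpha n$ for $n\le1$. Until the wall is touched, $n$ therefore dominates the linear solution. If $E$ occurs $\lceil H/\ln r\rceil$ times in succession, that solution grows from $e^{-H}\phi$ to at least $\phi$, and $\phi(0)>n_w$. So the wall is touched within time $CH$. This succession has probability at least $ce^{-pH}$.

The ring contains $cL$ disjoint intervals in which the attempt is made independently. All of them fail with probability at most $\exp(-cLe^{-pH})$. By monotonicity we may assume equality in the hypothesis of I.ii. Taking $p$ close to $p_*$ then proves I.ii.

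At weak noise we need the stronger conclusion that a whole nucleus forms.

{\it Let $\varepsilon$ be below a constant depending only on $s$ and $\phi$, and let $p>p_*$. For each $H\ge1$ there are a time $t_H\le CH$ and an event, determined by the noise in $[0,t_H]\times[-R',R']$, on which $n(0)\ge e^{-H}$ implies $n(t_H)\ge\phi$. Its probability is at least}
\begin{equation}
\pi_H=ce^{-pH}.
\label{nucleus}
\end{equation}

To see this, suppose that $n\ge\theta\phi$ with $\theta\le1/B$. On $E$ we have $\theta u\le1$, so $\theta u$ is a subsolution of (\ref{mn}), and $n\ge r\theta\phi$ after time $t_0$. At most $H/\ln r+1$ repetitions bring $\theta$ above $1/B$.

For the remaining steps, let $v$ start from $\phi$ and solve (\ref{mn}) on $[-W-2,W+2]$, with zero boundary values and drift $-\alpha v-v^{1+2s}$. For $\theta\le1$, $\theta v$ is a subsolution of (\ref{mn}). The event $\{v(1)\ge2\phi\}$ therefore doubles $\theta$, and $\lceil\log_2B\rceil$ repetitions suffice.

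It remains to show that this event has positive probability. Replace $-\alpha$ by a large constant $A$ and set $\varepsilon=0$. The Dirichlet heat evolution of $\phi$, multiplied by $e^{\mu t}$, is a subsolution up to time $1$ if $A\ge\mu+e^{2s\mu}$. For large $\mu$ it exceeds $2\phi$ strictly on $[-W-1,W+1]$ at time $1$. By b), the event has positive probability for this $A$ at small $\varepsilon$. By the Cameron-Martin shift, it has positive probability for every $\alpha$. This proves (\ref{nucleus}).

\section{Stability of the pinned phase}
\label{s:pin}

We compare (\ref{mn}) with oriented percolation, following the block method of \cite{DN,MT}.

\subsection{A contour estimate}

Associate with each site $(i,k)\in\mathbb Z^2$ the box
\[
[kT,(k+1)T]\times[i-R,i+R],
\]
where $R$ is an integer. Suppose that a site is {\it open} or {\it closed} according to the noise in its box, in a translation-invariant way. Let $q_0$ be the probability of being closed, and assume
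\[
\rho\equiv4q_0^{1/(16R+4)}\le1/3 .
\]
Declare one site {\it reached}, and let every reached open site $(i,k)$ reach its successors $(i\pm1,k+1)$. Let $\tau$ be the number of rows containing reached sites. {\it For $m\ge1$, on the line and on large rings respectively,}
\begin{align}
\Pr\{m\le\tau<\infty\}&\le\rho^m,\label{peierls}\\
\Pr\{m\le\tau\le M\}&\le\rho^m+L(M+2)\rho^{L/2}.\label{ring}
\end{align}

The first bound is the usual Peierls argument \cite{Durrett}. Surround each reached site by the diamond $|x|+|y|\le1$. If $\tau$ is finite, the outer boundary of their union is a circuit of $\ell\ge2\tau$ diagonal steps through a fixed vertex. There are at most $4^\ell$ such circuits.

Traversed counterclockwise, half of the steps go leftwards. Each leftward step is an upper side of the diamond of a closed site, and a site accounts for at most two. Among these $\ell/4$ or more closed sites, a fraction at least $1/(4R+1)$ have nonoverlapping boxes. Summing over $\ell\ge2m$ gives $\sum_{\ell\ge2m}\rho^\ell\le\rho^m$.

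For the ring, extend the configuration periodically to the line. Circuits with $\ell\le L/2$ are counted as before. By averaging, any longer circuit contains an arc of $L/2$ steps of which at least half go leftwards. This arc does not wind around the ring, and it has at most $L(M+2)$ starting points modulo $L$. The same count gives the last term of (\ref{ring}).

\subsection{Growth of pinned domains}

Put $\alpha_1=(1-\nu)\alpha_M$. For this value of $\alpha$, choose $n_1\in(n_w,n_+)$. By d), there are $w$ and $T\ge1$ with the following property: noiseless data at least $n_1$ on $[-w,w]$ exceed $n_1$ on $[-w-2,w+2]$ at time $T$.

By translation, for any $W\ge w$ the solution from $\phi$ exceeds $n_1$ on $[-W-2,W+2]$ at time $T$. The constant $n_1$ is a subsolution. So for large $W$ the solution from $\phi$ also stays above $n_w$ at $x=0$ during $[0,T]$. Fix such a $W$. Then fix $R$ so large that both strict inequalities survive zero boundary conditions at $\pm R$.

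Call a site open if they hold for the noisy Dirichlet solution in its box, with parameter $\alpha_1$. By b), $q_0\to0$ as $\varepsilon\to0$. This and (\ref{nucleus}) fix $\varepsilon_0$.

Count rows from the time $t_H$, and call $(i,k)$ {\it attached} if $n(t_H+kT)\ge\phi(\cdot-i)$. For all $\alpha\le\alpha_1$, comparison gives the following rule.

{\it The successors of an open attached site are attached, and the interface touches the wall at that site during the whole period.}

By (\ref{nucleus}), row $0$ contains nuclei, which are attached sites. Each site is a nucleus with probability at least $\pi_H$. Nuclei are independent at distances above $2R'$, and independent of all the open sites.

Consider first the ring, again with equality in the hypothesis of I.ii. Choose $p>p_*$ such that $L\pi_H\to\infty$. Divide the ring into $2N$ equal arcs, with $N$ fixed. With probability tending to one, every second arc contains a nucleus. Select one from each.

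For fixed $m$ and large $L$, the $N$ events $\{\tau\ge m\}$ of these nuclei are independent. By (\ref{peierls}), each has probability at least $2/3$. By (\ref{ring}), the probability that all $N$ clusters have $\tau\le M=e^{L/4}$ is at most
\[
3^{-N}+N\big[\rho^m+L(M+2)\rho^{L/2}\big].
\]
Letting $L$, then $m$, then $N$ tend to infinity proves II.i.

On the line we use two known results. Sites with a fixed range of dependence and small $q_0$ dominate independent percolation with parameter close to one \cite{LSS}. In supercritical independent oriented percolation, the number of sites of an infinite cluster at depth $k$, divided by $k$, tends almost surely to a positive constant \cite{Durrett}. We reduce $\varepsilon_0$ so that both apply, with clusters followed backwards in time.

Let $S_k$ be either the horizontal segment $\{(i,k):|i|\le d\}$ or the vertical segment $\{(0,k'):k\le k'\le k+d\}$. By ergodicity of the independent model, some site of $S_k$ has an infinite backward cluster, except with a probability $\beta_d$ that vanishes as $d\to\infty$. Hence, except with probability $\beta_d+o(1)$ as $k\to\infty$, at least $ck$ sites of row $0$ are joined to $S_k$ by open paths. If one of them is a nucleus, $S_k$ contains an attached site. Therefore
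\begin{equation}
\Pr\{\hbox{no attached site in }S_k\}\le\beta_d+o(1)+e^{-ck\pi_H},
\label{capture}
\end{equation}
where the term $o(1)$ does not depend on $H$.

Take the vertical segment and $k=\lceil e^{p'H}\rceil$, with $p'>p>p_*$. Then $t_w\le Ce^{p'H}$ with probability tending to one. Together with (\ref{lower}), this proves II.iii.

For II.ii, choose $H\ge1$ with $n(0)\ge e^{-H}$ and use the horizontal segment. An attached site within distance $d$ bounds $n(t,0)$ from below, between one and two periods later. By a), the bound is a positive random variable whose law does not depend on $k$. So (\ref{capture}) shows that $1/n(t,0)$ is tight. Also $f(n)\le C-n$, so $\langle n(t,0)\rangle$ is bounded. The same holds at any $x$, which proves II.ii.

\section{Depinning beyond the Maxwell point}
\label{s:dep}

By monotonicity it suffices to prove III for one $\alpha\in(\alpha_M,1/4)$ not exceeding $(1+\nu)\alpha_M$. Choose $\delta\in(0,1)$ such that $g\le-\alpha/2$ on $[0,2\delta]$. Showing that $n$ becomes small most of the time is not enough, since rare pinned patches might sustain it. We first show that detached regions spread, and then that these patches cannot compensate the decay elsewhere.

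\subsection{Growth of detached regions}

Count rows from time $0$. Call $(i,k)$ {\it detached} if $n(kT)<\delta$ on $[i-W,i+W]$. Call it {\it quiet} if $n\le2\delta$ on $[i-W/2,i+W/2]$ during the whole $k$th period.

{\it For all large $T$, and then all large $W$, there are $R$ and two events determined by the noise in a site's box, ``open'' and ``seed'', with these properties.}

{\bf i)} {\it An open detached site is quiet, and its successors are detached.}

{\bf ii)} {\it The successors of a seed are detached, whatever the previous state.}

{\bf iii)} {\it As $\varepsilon\to0$, $q_0\to0$. For small $\varepsilon$, seeds have a probability $\pi_0>0$.}

The difficulty is that $n$ is unbounded outside the box. We remove this dependence by a Keller-Osserman bound, in the spirit of \cite{MW}.

Let $Q=[0,T]\times[-R,R]$ and $J=[-W,W]$. Let $n^N$ be the solution in $Q$ with boundary value $N$ and initial value
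\[
\min\{N,\ \delta+N\,{\rm dist}(x,J)\}.
\]
These solutions increase with $N$. By continuity and comparison, their limit dominates every solution with $n(0)<\delta$ on $J$. We also allow $J$ to be empty, with initial value $N$. The limit then dominates every solution.

Let $Q_r$ consist of the points of $Q$ at distance at least $r$, in the metric $\max(|\Delta x|,|\Delta t|^{1/2})$, from the sides of $Q$ and from the part of its base outside $J$. Put $M(r)=\|\sup_{Q_r}n^N\|_8$. Let $z$ be the stochastic convolution of $\varepsilon n^N$ restricted to $Q_r$, and let $\zeta_r=\sup_Q|z|$. By b),
\[
\|\zeta_r\|_8\le C_Q\,\varepsilon M(r).
\]

Inside $Q_r$, the function $y=n^N-z$ solves
\[
\partial_ty=\tfrac12\partial_x^2y+f(y+z).
\]
There are constants $K_0\ge1$ and $c$, depending only on $s$, such that $f(y+z)\le-cy^{1+2s}$ whenever $y\ge2\zeta_r+K_0$. For $(t_0,x_0)\in Q_{2r}$, consider
\begin{multline*}
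2\zeta_r+K_0+C\big[(t-t_0+r^2)^{-1/2s}\\
+(r+x-x_0)^{-1/s}+(r-x+x_0)^{-1/s}\big].
\end{multline*}
For large $C$, each of the three singular terms is a supersolution of $\partial_ty=\frac12\partial_x^2y-cy^{1+2s}$, and hence so is the whole expression. It is infinite on the base and sides of the backward cylinder of radius $r$ at $(t_0,x_0)$. If that cylinder meets $t=0$, it does so inside $J$, where $y=\delta<K_0$. The maximum principle gives, for $r\le1$,
\begin{equation}
\sup_{Q_{2r}}n^N\le3\zeta_r+Cr^{-1/s},
\label{ko}
\end{equation}
with $C$ depending only on $s$.

Thus $M(2r)\le3C_Q\varepsilon M(r)+Cr^{-1/s}$. For fixed $N$, $M$ is bounded. Iterating towards $r=0$ shows that $M(1/2)\le C$, uniformly in $N$, once $3C_Q\varepsilon2^{1/s}\le1/2$. Consequently $\zeta\equiv\zeta_{1/2}\to0$ in probability as $\varepsilon\to0$, uniformly in $N$.

When $\zeta\le1$, (\ref{ko}) gives $n^N\le K$ on $Q_1$, with $K$ depending only on $s$. There $y$ solves the noiseless equation up to an error $C\zeta$, if $f$ is extended linearly to negative arguments. We apply the local maximum principle of d) twice, with $\zeta$ small.

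First, on $[0,T]\times[-W+1,W-1]$, compare $y$ with the supersolution $\delta$. For large $W$ this gives $n^N\le2\delta$ on $[0,T]\times[-W/2,W/2]$. It also gives $n^N(1)\le2\delta$ on $[-W+w_1,W-w_1]$, with $w_1$ independent of $T$ and $W$.

Second, by d) there is $w$ such that noiseless data at most $K$, and at most $2\delta$ on $[-w,w]$, are below $\delta/4$ on $[-w-w_1-1,w+w_1+1]$ at all large times. Translate this statement, and compare on $[1,T]\times[-R+1,R-1]$. For large $T$, any large $W$, and then large $R$, we obtain
\[
n^N(T)\le\delta/2\quad\hbox{on }[-W-1,W+1].
\]

Call the site open if this bound and the bound on $[0,T]\times[-W/2,W/2]$ hold for every $N$. The events decrease with $N$ and the estimates are uniform in $N$, so $q_0\to0$.

Call the site a seed if the last displayed bound holds for every $N$ with $J$ empty. Replace $\alpha$ by $1$, which does not affect (\ref{ko}). Then $g\le-3/4$, and $Ke^{-3(t-1)/4}$ is a noiseless supersolution. The same comparison shows that seeds are likely for large $T$ and $R$ and small $\varepsilon$. The Cameron-Martin shift gives $\pi_0>0$ for the actual $\alpha$. This proves i)--iii).

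Redefine $X_{j,k}=\sup_{I_j}n(kT)$. The bound on $M$ with $J$ empty also gives
\begin{equation}
\|X_{j,k}\|_2\le C\qquad(k\ge1).
\label{unif}
\end{equation}

\subsection{Decay of the order parameter}

Extend the noise to negative times and follow clusters backwards. Call a site {\it blocked} if its backward cluster is finite. {\it If a set $S$ has at most one site in each row, then}
\begin{equation}
\Pr\{\hbox{all sites of }S\hbox{ are blocked}\}\le(3\rho)^{|S|}.
\label{blocked}
\end{equation}

To see this, explore the cluster of the latest site of $S$, revealing $\tau_1$ rows. Restart from the latest site of $S$ in an unrevealed row, and continue. The depths $\tau_1,\tau_2,\dots$ are independent and obey (\ref{peierls}). If all sites are blocked, finitely many finite depths add up to at least $|S|$. Now
\[
\langle(3\rho)^{-\tau};\tau<\infty\rangle\le\sum_{m\ge1}3^{-m}=\tfrac12 .
\]
Markov's inequality, summed over the number of explorations, gives (\ref{blocked}).

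Consider an unblocked site in row $k$. It is open, and by i) and ii) it is quiet if its cluster reaches a seed in one of the rows $0,\dots,k-1$. In each of these rows, the leftmost reached site is a seed with probability $\pi_0$, independently of the later rows. So a site is unblocked but not quiet with probability at most $(1-\pi_0)^k$.

Let $\Omega_m$ be the event that every unblocked site with $m\le k<2m$ and $|i|\le m^2$ is quiet. Then
\begin{equation}
\Pr(\Omega_m^c)\le Cm^3(1-\pi_0)^m .
\label{omega}
\end{equation}

During one period, $n$ is dominated by the linear solution with the bounded adapted potential $\max\{g(n),-\alpha\}$. This potential never exceeds $1/4$. If $(i,k)$ is quiet, it is at most $-\alpha/2$ on $|x-i|\le W/2$.

Let $Y^+_j$ be defined like $Y_j$, with the potential $1/4$. Let $Y_j^-$ be defined with the potential equal to $-\alpha/2$ on $|x|\le W/2$ and $1/4$ elsewhere. Superposition and comparison give (\ref{rec}) again. The coefficient $Y_{ji}^{(k)}$ can always be taken to be the copy of $Y^+_{j-i}$ in that period. It can be taken to be the copy of $Y^-_{j-i}$ when $(i,k)$ is quiet.

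Put $\Sigma^\pm=\sum_j\|Y_j^\pm\|_2$. At $\varepsilon=0$, the Feynman-Kac formula and dominated convergence give
\[
\lim_{W\to\infty}\Sigma^-=e^{-\alpha T/2}\sum_j\sup_{I_j}(P_T*1_{I_0})\le3e^{-\alpha T/2}.
\]
Choose $T$, and then $W$, so large that $\Sigma^-<1/4$. Fix $R$ as above. By b), for small $\varepsilon$ we still have $\Sigma^-\le1/4$, while $\Sigma^+$ stays bounded and $\rho\to0$.

Iterate (\ref{rec}) from row $m$ to the site $(0,2m)$. This bounds $X_{0,2m}$ by a sum over paths with one site in each row. On $\Omega_m$, for paths confined to $|i|\le m^2$, use $Y^+$ at blocked sites and $Y^-$ at the others. Sum over the possible sets $S$ of blocked sites of the path.

The Cauchy-Schwarz inequality separates the event in (\ref{blocked}) from the product of coefficients. Coefficients of different rows are independent of each other and of the state in row $m$. With (\ref{unif}), the confined paths contribute to the mean at most
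\[
C\big(\Sigma^-+\sqrt{3\rho}\,\Sigma^+\big)^m\le C2^{-m}
\]
for small $\varepsilon$. The other paths have total displacement at least $m^2$. They contribute at most
\[
Ce^{-m^2}\Big(\sum_je^{|j|}\|Y^+_j\|_2\Big)^m ,
\]
and the sum is finite by (\ref{gauss}). Finally, $\Omega_m^c$ contributes at most $C\Pr(\Omega_m^c)^{1/2}$, by (\ref{unif}).

With (\ref{omega}), we conclude that $\langle X_{0,2m}\rangle\le Ce^{-cm}$, and the same bound holds in every cell. Between these times, $\sup_x\langle n\rangle$ grows by at most a factor $e^{T/2}$. Hence $\langle n(t,x)\rangle\le Ce^{-ct}$, and Jensen's inequality gives $\langle h\rangle\ge ct-C$. This proves III.

\section{Discussion and conclusions}

The criterion proposed in \cite{MST} for generic bistability is an asymmetric dynamics that eliminates islands of the minority phase. For the bound interface this can now be made precise, and compared with Toom's model in two respects.

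{\bf i)} The mechanism does protect the pinned phase. At weak noise it does so up to $a_M$, to leading order, and no further. The width of the window is then $b^2|\lambda|(|\lambda|+D)/(2|\lambda|+D)^2$. This explicit expression vanishes both without attraction and in the equilibrium limit $\lambda\to0$.

{\bf ii)} The same mechanism undermines the moving phase. Toom's rule erodes islands of either phase, whereas here the fronts that close a detached island also enlarge a pinned one. A moving interface is protected only by its distance from the wall. It produces nuclei with density $e^{-qh_0+o(h_0)}$, and any positive density suffices in an infinite system.

Consequently the persistence of moving interfaces asserted in \cite{MST} holds if $h_0$ grows faster than $q^{-1}\ln L$. In the regime of statement II it fails on the infinite line at every fixed $h_0$. Because the required height is only logarithmic in $L$, a simulation started well above the wall would not detect the difference. The exponent (\ref{q}) does not depend on $b$, and involves only parameters of the free interface.

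The scope of the proofs is limited in two ways. They concern one-dimensional substrates. Moreover, while statement I holds at every noise strength, statements II and III require small $\varepsilon$, with no explicit value for $\varepsilon_0$. They say nothing about the tricritical point or the universality class at $a^*$.

{\bf Summing up}, a KPZ interface at an attractive wall has a genuine window of two-phase coexistence on large rings, extending at weak noise from $a^+$ to the Maxwell point. The two phases are separated by the initial height $q^{-1}\ln L$. On the infinite line the pinned phase prevails, after a time whose exponent is known exactly.

\end{document}
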